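# Holonomic modules over double affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

The representation theory of the double affine Hecke algebra $\mathcal H$ was started by Cherednik in [C3], with harmonic analysis as the goal. That paper treats the polynomial representation, its modular twists and the modules generated by $X$-eigenvectors. It studies their invariant functionals, their invariant forms and their realizations in functions on the affine Weyl group. For reductive groups, such questions rest on general theorems of finite length and finite multiplicity. We prove these theorems for $\mathcal H$, for every reduced root system, all nonzero $t$, and every $q$ that is not a root of unity.

First, $\mathcal H$ is Noetherian, and each finitely generated module has an integral Gelfand–Kirillov dimension and an additive multiplicity (Theorem 2.2, where $q$ is arbitrary). Second, every such module $M\ne0$ satisfies the Bernstein inequality
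$$\operatorname{GKdim}M\ \ge\ \tfrac12\operatorname{GKdim}(\mathcal H/\operatorname{Ann}M)$$
(Theorem 3.2). We call $M$ *holonomic* if equality holds for all its nonzero subquotients. This class is stable under all automorphisms of $\mathcal H$ and contains the polynomial and induced modules of [C3]. Third, holonomic modules have finite length, and so does the bimodule $\mathcal H$ (Theorem 5.3 and Corollary 5.4).

The Main Theorem 6.1 states that
$$\dim\, M\otimes_{\mathcal H}N<\infty$$
for any holonomic right module $M$ and holonomic left module $N$. Hence the invariant functionals and forms on a holonomic module, and its maps to the functional representations, form finite-dimensional spaces. So do the twisted traces of $\mathcal H$.

The model for these statements is Bernstein's theory for the Weyl algebra [Be]. For the quantum torus, which is essentially the case $t=1$, see McConnell–Pettit [MP] and Sabbah [S]. The closest earlier results concern the rational and differential degenerations of $\mathcal H$. They are due to Losev [Lo] and to Bellamy, Etingof and Thompson [BET]. Finiteness of tensor products of holonomic modules is also the key step in the work of Gunningham, Jordan and Safronov on skein modules [GJS]; see also [JR].

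The arguments of [Lo, BET, GJS] use either a filtration whose graded algebra is finite over its center or a formal deformation parameter. They do not apply to $\mathcal H$ at a fixed $q$, since the $q$-commutation of $X$ and $Y$ survives in the graded algebra. For $\mathcal H$ itself the category $\mathcal O$ is well studied [V, VV1], and we claim no novelty for its finite length. The ring-theoretic results known to us concern $q=1$ [O], the case of $GL_n$ [VV2], or primeness and rings of fractions [FHJS].

We use the intertwiners in place of characteristic varieties. Several ideas are borrowed.

- Clans come from [VV1]. They were related to the growth of weight modules by Liu [Li].
- Zariski closures of lattice points in polyhedra were used to compute annihilators by Musson and Van den Bergh [MV].
- The deduction of finite length from the existence of smallest ideals follows [Lo].
- The linear degree estimates in Section 6 are in the spirit of Bavula's filter dimension [Ba].

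We do not prove the finiteness of the higher Tor and Ext groups, and we do not classify the simple holonomic modules.

## 1. Double affine Hecke algebras

Let $R\subset\mathbb R^n$ be a reduced root system of rank $n$, with $(\alpha,\alpha)=2$ for the long roots of each component. We allow $R$ to be reducible. In that case $\mathcal H$ is the tensor product of the algebras of the components, with a common $q$. This will be needed for bimodules.

Let $W$ be the Weyl group, $B$ the coweight lattice, and $B_+\simeq\mathbb Z_+^n$ its dominant cone. The dominant element of $Wc$ is denoted by $c_+$. We write $a'\le a$ if $a-a'$ is a sum of positive coroots. The norm
$$\|c\|=\sum_{\alpha>0}|(\alpha,c)|$$
is $W$-invariant. On $B_+$ it is additive and strictly increasing for $\le$.

An affine root $\tilde\alpha=[\alpha,k]$ is positive if $k>0$, or if $k=0$ and $\alpha>0$. The extended Weyl group $W^b=W\ltimes B$ acts by $(wb)[\alpha,k]=[w\alpha,k-(\alpha,b)]$. Let $\alpha_j$ be the simple affine roots, $s_j$ their reflections, and $\Pi$ the group of elements of length zero. Put
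$$\lambda(\hat w)=\{\tilde\alpha>0:\ \hat w\tilde\alpha<0\}.$$
This set has $l(\hat w)$ elements, and $l(b)=\|b\|$.

Choose $m$ with $(B,B)\subset\frac1m\mathbb Z$. Fix nonzero complex numbers $q^{1/m}$ and $t_\alpha^{1/2}$, the latter constant on $W$-orbits. The group $W^b$ acts on $\mathcal A=\mathbb C[X_c,\ c\in B]$ by
$$w(X_c)=X_{wc},\qquad b(X_c)=q^{-(b,c)}X_c.$$
Set $q_\alpha=q^{2/(\alpha,\alpha)}\in\{q,q^2,q^3\}$. For an affine root put $X_{[\alpha,k]}=q_\alpha^kX_{\alpha^\vee}$, so that $\hat w(X_{\tilde\alpha})=X_{\hat w\tilde\alpha}$.

Let $\mathcal H_Y=\bigoplus_{\hat w}\mathbb CT_{\hat w}$ be the Hecke algebra of $W^b$, with $(T_j-t_j^{1/2})(T_j+t_j^{-1/2})=0$. Let $Y_c$, $c\in B$, be its commuting Bernstein elements. The algebra $\mathcal H$ is generated by $\mathcal A$ and $\mathcal H_Y$, subject to
$$T_jg-s_j(g)T_j=(t_j^{1/2}-t_j^{-1/2})\frac{s_j(g)-g}{X_{\alpha_j}-1},\qquad \pi g\pi^{-1}=\pi(g)\tag{1.1}$$
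for $g\in\mathcal A$ and $\pi\in\Pi$. We use three standard facts. See [C1, C2, C3] for the first two, and [Lu, M] for the third.

**(A)** The elements $X_cT_{\hat w}$ form a basis of $\mathcal H$.

**(B)** There are $\mathbb C$-linear anti-involutions $\varphi$ and $\diamond$ of $\mathcal H$. The first exchanges $X_c$ with $Y_{-c}$ and fixes the non-affine $T_i$. The second fixes all $X_c$ and $T_j$ and inverts $\Pi$.

**(C)** For $b\in B_+$ the set $\{wc:\ w\in W,\ c_+\le b\}$ is a lower set for the Bruhat order. The span $\mathcal K_b$ of the corresponding $T_{\hat w}$ has the bases $\{T_wY_c\}$ and $\{Y_cT_w\}$, where $w\in W$ and $c_+\le b$.

**Intertwiners.** As in [C3, Section 6], we clear the denominators and set
$$\Psi_j=(X_{\alpha_j}-1)T_j+t_j^{1/2}-t_j^{-1/2},\qquad \psi_\alpha(y)=t_\alpha+t_\alpha^{-1}-y-y^{-1}.$$
Formula (1.1) and the quadratic relation give $\Psi_jg=s_j(g)\Psi_j$ and $\Psi_j^2=\psi_{\alpha_j}(X_{\alpha_j})$. For each $\hat w$ fix a reduced decomposition $\pi s_{j_l}\cdots s_{j_1}$, and put
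$$\Psi_{\hat w}=\pi\Psi_{j_l}\cdots\Psi_{j_1},\qquad \bar\Psi_{\hat w}=\Psi_{j_1}\cdots\Psi_{j_l}\pi^{-1}.$$
Then for $g\in\mathcal A$
$$\Psi_{\hat w}\,g=\hat w(g)\Psi_{\hat w},\qquad \bar\Psi_{\hat w}\,g\,\Psi_{\hat w}=f_{\hat w}\,\hat w^{-1}(g),\qquad f_{\hat w}=\prod_{\tilde\alpha\in\lambda(\hat w)}\psi_\alpha(X_{\tilde\alpha}).\tag{1.2}$$
For a translation $b$ we note that
$$[\alpha,k]\in\lambda(b)\ \Longrightarrow\ (\alpha,b)>0\ \text{ and }\ k\le(\alpha,b)\le\|b\|.\tag{1.3}$$

## 2. Leading terms

In this section $q$ is arbitrary. For $a\in B_+$ let $\mathcal A_a$ be the span of the $X_c$ with $c_+\le a$. This set of exponents is $W$-invariant and contains the whole coroot string between $c$ and $s_\alpha c$. Hence $\mathcal A_a$ is stable under $W^b$ and under the divided differences in (1.1). Moving a polynomial through a reduced word gives
$$T_{\hat w}\mathcal A_a\subset\sum_{\hat u\le\hat w}\mathcal A_aT_{\hat u},\qquad \mathcal A_aT_{\hat w}\subset\sum_{\hat u\le\hat w}T_{\hat u}\mathcal A_a.$$

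Let $\Gamma=B_+\times B_+\simeq\mathbb Z_+^{2n}$, with basis $\varepsilon_1,\dots,\varepsilon_{2n}$. For $\gamma=(a,b)$, fact (C) now gives
$$\mathcal H_\gamma:=\mathcal A_a\mathcal K_b=\mathcal K_b\mathcal A_a,\qquad \mathcal H_\gamma\mathcal H_{\gamma'}\subset\mathcal H_{\gamma+\gamma'}.$$
By (A) and a dimension count, $\mathcal H_\gamma$ has the two bases
$$\{X_cT_wY_{c'}\},\qquad\{Y_{c'}T_wX_c\},\qquad c_+\le a,\quad c'_+\le b,\quad w\in W.\tag{2.1}$$

Put $|\gamma|=\|a\|+\|b\|$ and $\mathcal F_r=\sum_{|\gamma|\le r}\mathcal H_\gamma$. This is a $\varphi$-invariant algebra filtration by finite-dimensional spaces. The word *degree* will refer to it. For instance, $\Psi_{\hat w}$ and $\bar\Psi_{\hat w}$ have degree $O(l(\hat w)+1)$.

Order $\Gamma$ first by $|\gamma|$ and then lexicographically. This is a well-ordering $\preceq$ compatible with addition. Set
$$\mathcal H_{\preceq\gamma}=\sum_{\gamma'\preceq\gamma}\mathcal H_{\gamma'},\qquad G_\gamma=\mathcal H_{\preceq\gamma}/\mathcal H_{\prec\gamma}.$$
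The elements of either kind in (2.1) with $(c_+,c'_+)=\gamma$ form a basis of $G_\gamma$. Therefore
$$\dim G_\gamma\le|W|^3.\tag{2.2}$$

**Lemma 2.1.** *Left multiplication by $\sum_{a'\in Wa}X_{a'}$ embeds $G_\gamma$ into $G_{\gamma+(a,0)}$. Left multiplication by $\sum_{b'\in Wb}Y_{b'}$ embeds $G_\gamma$ into $G_{\gamma+(0,b)}$.*

*Proof.* For the first claim use the first basis. For $a'\in Wa$ we have $(a'+c)_+\le a+c_+$. Equality holds exactly when $a'=ua$ and $c=uc_+$ for some $u\in W$, and such an $a'$ exists for every $c$. The sum $u(a+c_+)$ then determines $c$, because the stabilizer of $a+c_+$ fixes $c_+$. So the images of different basis vectors are nonzero and involve disjoint sets of basis vectors. For the second claim use the second basis. ∎

**Theorem 2.2.** *a) The algebra $\mathcal H$ is left and right Noetherian.*

*b) Let $M\neq0$ be generated by a finite-dimensional subspace $M_0$. Then*
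$$\dim\mathcal F_rM_0\sim e(M)\,r^{\delta(M)}\qquad(r\to\infty).$$
*Here $\delta(M)=\operatorname{GKdim}M$ is an integer. The number $e(M)$ does not depend on $M_0$, and $D\,e(M)$ is a positive integer for some $D$ depending only on $R$.*

*c) For an exact sequence $0\to M'\to M\to M''\to0$ one has $\delta(M)=\max(\delta(M'),\delta(M''))$. The number $e_d(M)=\lim r^{-d}\dim\mathcal F_rM_0$ is additive on modules with $\delta\le d$.*

*Proof.* Let $K\subset\mathcal H^p$ be a left submodule. Let $\nu_K(\gamma)$ be the dimension of the image of $K\cap\mathcal H^p_{\preceq\gamma}$ in $G_\gamma^p$. This function is bounded by (2.2), and it is nondecreasing in each coordinate by Lemma 2.1. By Dickson's lemma, each set $\{\nu_K\ge k\}$ is a finite union of translates of $\Gamma$. So there is an $n_0$ such that
$$\nu_K(\gamma)=\nu_K(\gamma-\varepsilon_i)\quad\text{whenever }\gamma_i>n_0.\tag{2.3}$$

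Let $z_i\in\mathcal H_{\varepsilon_i}$ be the orbit sum from the lemma. If $\gamma_i>n_0$, then (2.3) and the lemma give
$$K\cap\mathcal H^p_{\preceq\gamma}=z_i\,(K\cap\mathcal H^p_{\preceq\gamma-\varepsilon_i})+K\cap\mathcal H^p_{\prec\gamma}.$$
By induction on $\gamma$, for a suitable $r_0$ and all $r$,
$$K\cap\mathcal F_r^p\ \subset\ \mathcal F_r\,(K\cap\mathcal F^p_{r_0}).\tag{2.4}$$
Thus $K$ is finitely generated. Together with $\varphi$, this proves a).

For $K=\mathcal H$ and $r_0\ge\max|\varepsilon_i|$, the same induction puts $\mathcal F_r$ inside the $(r+1)$-st power of $\mathcal F_{r_0}$. So the filtration $\mathcal F$ computes Gelfand–Kirillov dimensions.

Write $M=\mathcal H^p/K$, using a basis of $M_0$. Then
$$\dim\mathcal F_rM_0=\sum_{|\gamma|\le r}\bigl(\nu_{\mathcal H^p}(\gamma)-\nu_K(\gamma)\bigr).$$
By (2.3), $\Gamma$ is a finite disjoint union of sets $\gamma_0+\sum_{i\in S}\mathbb Z_+\varepsilon_i$, on each of which the summand is a constant nonnegative integer. Such a set has asymptotically $r^{|S|}/\bigl(|S|!\prod_{i\in S}|\varepsilon_i|\bigr)$ points with $|\gamma|\le r$. The filtrations defined by two choices of $M_0$ are contained in bounded shifts of each other. This gives b).

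Finally, apply (2.4) to the preimage of $M'$ in $\mathcal H^p$. It yields a generating subspace $M_0'$ with
$$\mathcal F_{r-r_0}M_0'\subset M'\cap\mathcal F_rM_0\subset\mathcal F_rM'_0,$$
and c) follows. ∎

By means of $\varphi$, the theorem holds for right modules too.

## 3. The Bernstein inequality

*From now on $q$ is not a root of unity.*

Let $\mathbb T=\operatorname{Spec}\mathcal A$. For an ideal $\mathfrak a\subset\mathcal A$ we write $\dim\mathfrak a$ for the dimension of its zero set, with $\dim\mathcal A=-1$. If $\mathfrak a$ is proper, the image of $\mathcal A_{\le r}=\mathcal A\cap\mathcal F_r$ in $\mathcal A/\mathfrak a$ has dimension of exact order $r^{\dim\mathfrak a}$.

Define $q^b\in\mathbb T$ by $X_c(q^b)=q^{(b,c)}$. The lattice $B$ acts on $\mathbb T$ by translations through these points. Our assumption on $q$ implies that
$$\text{the Zariski closure of }\{q^b:\ b\in\Lambda\}\text{ is a group of dimension }\operatorname{rank}\Lambda\tag{3.1}$$
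for every subgroup $\Lambda\subset B$. For a rational subspace $E\subset\mathbb R^n$, let $\mathbb T_E$ be the subtorus given by $X_c=1$ for all $c\in B\cap E^\perp$. It has dimension $\dim E$ and contains $q^b$ for $b\in B\cap E$.

To an irreducible closed subvariety $L\subset\mathbb T$ we attach
$$E_L=\{z\in\mathbb R^n:\ (\alpha,z)=0\text{ whenever }X_{\alpha^\vee}\text{ is constant on }L\}.$$
For $c\in B\cap E_L^\perp$ a power of $X_c$ is constant on $L$, hence so is $X_c$. Thus $L$ lies in one coset of $\mathbb T_{E_L}$. Moreover, by (1.3),
$$f_b|_L\neq0\qquad\text{for }b\in B\cap E_L.\tag{3.2}$$

For a two-sided ideal $I$ put $d(I)=\dim(I\cap\mathcal A)$. For a module $M$ put $d(M)=d(\operatorname{Ann}M)$. In a short exact sequence, $d$ of the middle term is the maximum of $d$ of the other two.

**Proposition 3.1.** *Let $I\ne\mathcal H$ be a two-sided ideal. Then $\operatorname{GKdim}\mathcal H/I=2d(I)$, and the zero set of $I\cap\mathbb C[Y]$ also has dimension $d(I)$. Every component $L$ of dimension $d(I)$ of the zero set of $I\cap\mathcal A$ is a coset of $\mathbb T_{E_L}$.*

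*Proof.* Put $\mathfrak a=I\cap\mathcal A$, $d=d(I)$ and $d'=d(\varphi I)$. The first basis in (2.1) shows that $\delta(\mathcal H/I)\le d+d'$.

Let $\mathfrak p$ be the ideal of $L$. It is a minimal prime of $\mathfrak a$, so there is a $v\in\mathcal A$ with
$$\{g\in\mathcal A:\ gv\in\mathfrak a\}=\mathfrak p.\tag{3.3}$$
Suppose that $\sum_b\Psi_bg_bv\in I$, where $b\in B\cap E_L$ and $g_b\in\mathcal A$. Conjugation by $X_c$ multiplies the $b$-th term by $q^{(b,c)}$. These characters are distinct, so every term lies in $I$. Multiplying by $\bar\Psi_b$ gives $f_bg_bv\in\mathfrak a$. Hence $g_b\in\mathfrak p$ by (3.2).

Counting the elements with $\|b\|\le r$ and $g_b\in\mathcal A_{\le r}$, we obtain
$$2d\ \le\ d+\dim E_L\ \le\ \delta(\mathcal H/I)\ \le\ d+d'.$$
So $d\le d'$. The same argument for $\varphi I$ gives $d'\le d$. Therefore all these inequalities are equalities. ∎

**Theorem 3.2.** *For every finitely generated module $M\ne0$,*
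$$\delta(M)\ \ge\ d(M)\ =\ \tfrac12\operatorname{GKdim}(\mathcal H/\operatorname{Ann}M).$$

*Proof.* In any nonzero $\mathcal H$-module we can choose an associated prime $\mathfrak p\subset\mathcal A$ of least dimension, and a vector $v$ with $\operatorname{Ann}_{\mathcal A}v=\mathfrak p$. By Theorem 2.2, $M$ has a finite filtration whose quotients are modules $N=\mathcal Hv$ obtained in this way. It suffices to treat such an $N$. All its associated primes have dimension at least $\dim\mathfrak p$.

Let $L$ be the zero set of $\mathfrak p$, and put
$$U=\{\hat w\in W^b:\ \hat w(\mathfrak p)\in\operatorname{Ass}_{\mathcal A}N\},\qquad\mathfrak b=\bigcap_{\hat w\in U}\hat w(\mathfrak p).$$

*Step 1: $\mathfrak b^{|W|}N=0$.* The module $N$ is a quotient of $\mathcal H/\mathcal H\mathfrak p=\bigoplus T_{\hat w}\otimes\mathcal A/\mathfrak p$. Extend the scalars on the right to the fraction field of $\mathcal A/\mathfrak p$. On the span of the $T_{\hat w}$ with $l(\hat w)\le r$, the left action of $\mathcal A$ is triangular. The diagonal characters are $g\mapsto\hat w^{-1}(g)\bmod\mathfrak p$, with kernels $\hat w(\mathfrak p)$.

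For fixed $w\in W$, the characters of the elements $wb$ are pairwise distinct. So every generalized eigenspace has dimension at most $|W|$. It follows that each $x\in N$ is killed by $\bigcap_{\hat w\in\Omega}\hat w(\mathfrak p)^{|W|}$ for a finite set $\Omega$.

If $g\in\mathfrak b^{|W|}$, then $gx$ is killed by the same intersection taken over $\Omega\setminus U$. Were $gx$ nonzero, an associated prime of $N$ would contain $\hat w(\mathfrak p)$ for some $\hat w\notin U$. It would equal $\hat w(\mathfrak p)$ by the minimality of $\dim\mathfrak p$, which contradicts the definition of $U$. Thus $d(N)\le\dim\mathfrak b$.

*Step 2: the shape of $U$.* Let $S=\{\tilde\alpha:\ \psi_\alpha(X_{\tilde\alpha})\in\mathfrak p\}$. This set is finite, since it contains at most two roots $[\alpha,k]$ for each $\alpha$. All these $\alpha$ are orthogonal to $E_L$. Say that $\hat w$ and $\hat w'$ lie in the same *clan* if $\hat w\tilde\alpha$ and $\hat w'\tilde\alpha$ have the same sign for all $\tilde\alpha\in S$. There are finitely many clans.

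For $\hat w,\hat w'$ in the same clan and $\hat u=\hat w'\hat w^{-1}$, the set $\lambda(\hat u)$ does not meet $\hat wS$. Hence $f_{\hat u}\notin\hat w(\mathfrak p)$, and (1.2) gives
$$\operatorname{Ann}_{\mathcal A}v'=\hat w(\mathfrak p)\ \Longrightarrow\ \operatorname{Ann}_{\mathcal A}(\Psi_{\hat u}v')=\hat w'(\mathfrak p).\tag{3.4}$$
So $U$ is a union of clans.

Consequently $U$ is a finite union of nonempty sets $w\mathcal C$, where $w\in W$ and $\mathcal C\subset B$ is defined by finitely many inequalities $(\alpha,b)\le\text{const}$ with $\alpha\perp E_L$. Let $\Sigma\subset B$ be the monoid defined by the corresponding inequalities $(\alpha,b)\le0$. Its span $E$ contains $E_L$.

By Gordan's lemma, $\mathcal C$ is a finite union of translates of $\Sigma$. Therefore the zero sets of the ideals $wb(\mathfrak p)$, $b\in\mathcal C$, lie in finitely many cosets of $w(\mathbb T_E)$. We can thus fix $w$ and $\mathcal C$ with
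$$\dim E\ \ge\ \dim\mathfrak b\ \ge\ d(N).$$

*Step 3: the growth of $N$.* Take $b_0\in\mathcal C$ and a vector $v'\in N$ with annihilator $wb_0(\mathfrak p)$. For $c\in\Sigma$, the vector $v_c=\Psi_{w(c)}v'$ has annihilator $wb_0c(\mathfrak p)$ by (3.4).

By (3.1), the stabilizer of $\mathfrak p$ in $B$ has rank at most $\dim\mathfrak p$. So the vectors $v_c$ with $\|c\|\le r$ have at least $\text{const}\cdot r^{\dim E-\dim\mathfrak p}$ different annihilators. Keep one vector for each. These primes are pairwise incomparable, so the sum of the spaces $\mathcal A_{\le r}v_c$ is direct.

Each summand has the dimension of the image of $\mathcal A_{\le r}$ in $\mathcal A/\mathfrak p$, because $W^b$ preserves $\mathcal A_{\le r}$. The sum lies in $\mathcal F_{O(r)}v'$. Hence $\delta(N)\ge\dim E\ge d(N)$. ∎

## 4. Two-sided ideals

The number of factors of $f_b$ grows with $b$. The next lemma shows that the $f_b$ for different directions still generate certain fixed polynomials, with coefficients of linearly growing degree.

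Let $\mathbb L$ be a lattice, $E=\operatorname{Hom}(\mathbb L,\mathbb R)$, and $\Delta$ a finite set. For each $\alpha\in\Delta$ fix $\chi_\alpha\in\mathbb L$, a nonzero Laurent polynomial $p_\alpha$ in one variable, and $q_\alpha\in\{q,q^2,q^3\}$. For $P\subset\Delta$ put
$$F_\alpha^{(r)}=\prod_{k=0}^rp_\alpha(q_\alpha^kX_{\chi_\alpha}),\qquad F_P^{(r)}=\prod_{\alpha\in P}F_\alpha^{(r)},\qquad K_P=\{z\in E:\ \chi_\alpha(z)\le0\ \text{ for }\alpha\notin P\}.$$
Degrees in $\mathbb C[\mathbb L]$ are measured by any norm on $\mathbb L\otimes\mathbb R$.

**Lemma 4.1.** *Let $1\le d\le\dim E$. There is a finite set $H\subset\mathbb C[\mathbb L]$, whose zero set has dimension less than $d$, such that for all $h\in H$ and $r\ge1$*
$$h=\sum_{P:\ \dim K_P\ge d}g_P\,F_P^{(r)},\qquad\deg g_P=O(r).\tag{4.1}$$

*Proof.* By descending induction on $P$ we construct a finite set $H_P$ with zero set of dimension less than $d$, such that $hF_P^{(r)}$ has the form of the right-hand side of (4.1) for all $h\in H_P$ and all $r$. Then $H=H_\varnothing$ will do. If $\dim K_P\ge d$, take $H_P=\{1\}$. This covers $P=\Delta$.

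Suppose that $\dim K_P<d$. Let $Q$ be the set of $\alpha\notin P$ such that $\chi_\alpha$ vanishes on $K_P$. There is a point of $K_P$ at which all the other defining inequalities are strict. So the span of $K_P$ is $\bigcap_{\alpha\in Q}\ker\chi_\alpha$, and $Q\neq\varnothing$.

By Farkas' lemma, each $-\chi_\alpha$ with $\alpha\in Q$ is a nonnegative combination of the $\chi_\beta$, $\beta\notin P$. Evaluation at the same point shows that only $\beta\in Q$ occur. Adding these relations, we get
$$\sum_{\beta\in Q}n_\beta\chi_\beta=0\qquad\text{with all }n_\beta\in\mathbb Z_{>0}.$$

Introduce independent variables $y_\beta$, $\beta\in Q$, and put $\rho=\prod y_\beta^{n_\beta}-1$. Let $G_\beta(y_\beta)$ be $\prod_{k=0}^rp_\beta(q_\beta^ky_\beta)$, multiplied by the monomial that makes it a polynomial with nonzero constant term. The algebra $\mathbb C[y]/(G_\beta)_{\beta\in Q}$ is a product of local algebras. They sit at the points $y_\beta=z_\beta q_\beta^{-k_\beta}$, where $p_\beta(z_\beta)=0$ and $0\le k_\beta\le r$. At such a point, $\rho$ vanishes only if
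$$\prod_\beta q_\beta^{\,n_\beta k_\beta}=\prod_\beta z_\beta^{\,n_\beta}.\tag{4.2}$$

Since $q$ is not a root of unity and all $n_\beta$ are positive, (4.2) has finitely many solutions with $k_\beta\ge0$. Let $Z_\alpha$ be the set of $y_\alpha$-coordinates of the corresponding points. Let $N_\alpha$ be the number of nonzero roots of $p_\alpha$, counted with multiplicity. Put
$$h_\alpha=\prod_{z\in Z_\alpha}(y_\alpha-z)^{N_\alpha}.$$
This polynomial does not depend on $r$.

Each root of $G_\alpha$ has multiplicity at most $N_\alpha$. Hence $h_\alpha$ is zero in every local factor in which $\rho$ is not invertible. So $h_\alpha-g\rho\in(G_\beta)_{\beta\in Q}$ for some $g$ of degree less than $\deg G_\beta$ in each $y_\beta$. Division by the one-variable polynomials $G_\beta$ gives
$$h_\alpha-g\rho=\sum_{\beta\in Q}g_\beta G_\beta,\qquad\deg g_\beta=O(r).$$

The substitution $y_\beta=X_{\chi_\beta}$ kills $\rho$. Thus $h_\alpha(X_{\chi_\alpha})F_P^{(r)}$ is a combination of the $F^{(r)}_{P\cup\{\beta\}}$, $\beta\in Q$, with coefficients of degree $O(r)$. Let $H_P$ consist of all products
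$$h_\alpha(X_{\chi_\alpha})\prod_{\beta\in Q}h'_\beta,\qquad\alpha\in Q,\quad h'_\beta\in H_{P\cup\{\beta\}}.$$
Its zero set is the union of the zero sets of the $H_{P\cup\{\beta\}}$ and of the common zero set of the $h_\alpha(X_{\chi_\alpha})$. The latter has dimension at most $\dim K_P<d$. ∎

We apply the lemma to $\mathbb L=B$, $\Delta=R$, $\chi_\alpha=\alpha^\vee$ and
$$p_\alpha(y)=\psi_\alpha(y)\ \text{ for }\alpha>0,\qquad p_\alpha(y)=\psi_\alpha(q_\alpha y)\ \text{ for }\alpha<0.$$
From now on $F_P^{(r)}\in\mathcal A$ refers to this choice. By (1.3),
$$f_b\text{ is a subproduct of }F_P^{(r)}\quad\text{if }\|b\|\le r\text{ and }P\supset\{\alpha:\ (\alpha,b)>0\}.\tag{4.3}$$

**Theorem 4.2.** *For $1\le d\le n$ there is a smallest two-sided ideal $J_d$ with $d(J_d)<d$.*

*Proof.* Let $J_d$ be generated by the set $H$ from Lemma 4.1, so that $d(J_d)<d$. Take any ideal $I$ with $d(I)<d$, and put $\mathfrak a=I\cap\mathcal A$. By (4.1), it is enough to show that $F_P^{(r)}\in\mathfrak a$ when $\dim K_P\ge d$ and $r$ is large.

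Let $Z$ be the zero set of $\sum_{b\in B\cap K_P}b^{-1}(\mathfrak a)$. It has dimension less than $d$. The translations by $q^b$, $b\in B\cap K_P$, map this closed set into itself, and therefore onto itself. They generate a group of rank at least $d$, so $Z=\varnothing$ by (3.1).

Hence $1=\sum b^{-1}(g_b)$ for finitely many $b\in B\cap K_P$ and $g_b\in\mathfrak a$. By (1.2), each $f_b\,b^{-1}(g_b)$ lies in $\mathfrak a$. Now (4.3) gives $F_P^{(r)}\in\mathfrak a$. ∎

**Corollary 4.3.** *Suppose that no positive power of $q$ lies in the group generated by the $t_\alpha$. Then $\mathcal H$ is simple, and $\delta(M)\ge n$ for every finitely generated $M\ne0$.*

*Proof.* Each set $Q$ in the proof of Lemma 4.1 contains a negative root. So (4.2) has no solutions, and $H=\{1\}$. Thus $J_n=\mathcal H$, which means that a proper ideal meets $\mathcal A$ trivially.

On the other hand, the $\Psi_{\hat w}$ are triangular with respect to the $T_{\hat w}$, with nonzero diagonal coefficients in $\mathcal A$. So an ideal $I\neq0$ contains a nonzero element $x=\sum g_{\hat w}\Psi_{\hat w}$. Choose it with the fewest terms, and let $g_{\hat u}\ne0$. For $g\in\mathcal A$, the element $\hat u(g)x-xg$ has fewer terms, so it vanishes. As $W^b$ acts faithfully on $\mathcal A$, we get $x=g_{\hat u}\Psi_{\hat u}$. Then $0\neq\bar\Psi_{\hat u}x\in I\cap\mathcal A$, and so $I=\mathcal H$. The inequality follows from Theorem 3.2. ∎

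## 5. Holonomic modules

**Definition 5.1.** A finitely generated left or right module is *holonomic* if $\delta(N)=d(N)$ for each of its nonzero subquotients $N$.

This class is closed under subquotients and extensions. By Proposition 3.1, the definition involves only Gelfand–Kirillov dimensions. So it is invariant under twisting by any automorphism or anti-automorphism of $\mathcal H$. In the setting of Corollary 4.3, a nonzero finitely generated module is holonomic exactly when $\delta(M)=n$.

**Proposition 5.2.** *A finitely generated $\mathcal H$-module is holonomic in each of the following cases:*

*a) it is finitely generated over $\mathcal A$;*

*b) $\mathcal A$ acts on it locally finitely.*

*Proof.* Using $\diamond$, we may consider left modules only. Both classes are closed under subquotients. By Theorem 3.2, it suffices to show that $\delta(N)\le d(N)$ for every $N\neq0$ in them.

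a) Let $N=\mathcal AN_0$ with $\dim N_0<\infty$. By (1.1), there is a constant $c$ such that all $T_j$ and $\pi$ map $\mathcal A_{\le s}N_0$ into $\mathcal A_{\le s+c}N_0$. Therefore $\mathcal F_rN_0\subset\mathcal A_{\le O(r)}N_0$, and this space has dimension $O(r^{d(N)})$.

b) Take a finite-dimensional $\mathcal A$-stable generating subspace $N_0$. Then $\mathcal F_rN_0$ lies in the $\mathcal A$-stable space $\sum T_{\hat w}N_0$, summed over $l(\hat w)\le r+|R_+|$. The weights of this space are among the points $\hat w(\xi)$, where $\xi$ is a weight of $N_0$. Since $B$ acts freely on $\mathbb T$, each weight has multiplicity at most $|W|\dim N_0$.

Every coordinate function takes $O(r)$ values at these points. By Lagrange interpolation, any function on the set of weights is the restriction of an element of $\mathcal A_{\le O(r)}$. All weights lie in the zero set of $\operatorname{Ann}_{\mathcal A}N$, so their number is $O(r^{d(N)})$. ∎

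Case a) and its twists include the polynomial representation and all the modules $\mathcal V_g$, $g\in SL_2(\mathbb Z)$, of [C3]. Case b) includes the induced modules $I_\xi$ and $M_U$ of that paper.

**Theorem 5.3.** *Holonomic modules have finite length.*

*Proof.* We use induction on $d=\delta(M)$. If $d=0$, then $M$ is finite-dimensional. Let $d\ge1$. Since $M$ is Noetherian, we only need to consider a descending chain $M_1\supset M_2\supset\cdots$ of submodules.

The numbers $e_d(M_i)\in D^{-1}\mathbb Z_+$ decrease weakly, so they are constant from some index $i$ on. For $j\ge i$, the quotient $M_i/M_j$ is therefore zero or satisfies $d(M_i/M_j)=\delta(M_i/M_j)<d$. Theorem 4.2 gives $M_j\supset J_dM_i$.

The holonomic module $M_i/J_dM_i$ is killed by $J_d$, so it is zero or has $\delta<d$. It has finite length by induction. Hence the chain stabilizes. ∎

**Corollary 5.4.** *The bimodule $\mathcal H$ is holonomic and has finite length. The algebra $\mathcal H$ has finitely many prime ideals.*

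*Proof.* The map $1\otimes\varphi$ identifies $\mathcal H\otimes\mathcal H^{op}$ with the double affine Hecke algebra of $R\sqcup R$. Its polynomial subalgebra acts on $\mathcal H$ through $\mathbb C[X]$ on the left and $\mathbb C[Y]$ on the right. Under this action the $T_w$, $w\in W$, generate $\mathcal H$. So Proposition 5.2 a) and Theorem 5.3 apply.

A prime ideal $I$ is the left annihilator of a minimal nonzero ideal of $\mathcal H/I$. That minimal ideal is one of the finitely many composition factors of the bimodule $\mathcal H$. ∎

The assumption on $q$ cannot be dropped. For $q^{1/m}=1$ the algebra $\mathcal A^W$ is central, and the polynomial representation has infinite length.

## 6. Invariant pairings

**Main Theorem 6.1.** *Let $M$ be a holonomic right module and $N$ a holonomic left module. Then $M\otimes_{\mathcal H}N$ is finite-dimensional. Moreover, there is a constant $\kappa$, depending only on $\mathcal H$, such that*
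$$\dim M\otimes_{\mathcal H}N\ \le\ \kappa\,e(M)\,e(N)$$
*whenever $M$ and $N$ are simple.*

*Proof.* By Theorem 5.3 and right exactness, we may assume that $M$ and $N$ are simple. If $\operatorname{Ann}M\not\subset\operatorname{Ann}N$, then $N=(\operatorname{Ann}M)N$ and the tensor product vanishes. The same holds with the roles exchanged. So let $I$ be the common annihilator, and put
$$d=d(I)=\delta(M)=\delta(N).$$
By Corollary 5.4, it is enough to find a constant $\kappa$ depending on $I$. If $d=0$, then $e$ is the dimension and $\kappa=1$ works. Let $d\ge1$.

**Traces.** Consider the bimodule $V=N\otimes_{\mathbb C}M$, filtered by $V_s=\mathcal F_sN_0\otimes M_0\mathcal F_s$. Then
$$\dim V_s\sim e(M)e(N)\,s^{2d}.\tag{6.1}$$
The dual of $M\otimes_{\mathcal H}N$ is the space of functionals $\tau$ on $V$ with $\tau(xy)=\tau(yx)$ for $x\in\mathcal H$, $y\in V$. Let $\mathcal T$ be any finite-dimensional space of such functionals. We must bound $\dim\mathcal T$.

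For $\omega=\sum\tau_i\otimes x_i\in\mathcal T\otimes\mathcal H$ put $\langle\omega,y\rangle=\sum\tau_i(x_iy)$. Let $\mathcal Z(s)$ be the space of those $\omega$ that vanish on $V_s$. The algebra $\mathcal H$ acts on both sides of the second factor, and $\langle x\omega x',y\rangle=\langle\omega,x'yx\rangle$. Hence
$$\mathcal F_u\,\mathcal Z(s)\,\mathcal F_u\subset\mathcal Z(s-u).\tag{6.2}$$

**Data attached to $I$.** By Proposition 3.1, the zero set of $\mathfrak a=I\cap\mathcal A$ has a component $L$ that is a coset of $\mathbb T_E$, where $E=E_L$ has dimension $d$. Let $\mathfrak p$ and $v$ be as in (3.3). Put $\Lambda=B\cap E$ and $B_0=B\cap E^\perp$, and choose a splitting $B=B_0\oplus B_1$. The $X_c$ with $c\in B_0$ are constant on $L$, and $\mathcal A/\mathfrak p=\mathbb C[B_1]$. The pairing between $B_1$ and $\Lambda$ is nondegenerate.

Let $\Delta$ be the set of roots not orthogonal to $E$. Modulo $\mathfrak p$, the polynomials $F_\alpha^{(r)}$, $\alpha\in\Delta$, have the form required in Lemma 4.1 for the lattice $B_1$. Here $\chi_\alpha$ is the $B_1$-component of $\alpha^\vee$, and the argument of $p_\alpha$ is rescaled by a constant. The lemma yields an element $h\in\mathcal A\setminus\mathfrak p$ such that, for every $r$,
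$$h\equiv\sum_Pg_PF_P^{(r)}\pmod{\mathfrak p},\qquad\deg g_P=O(r).\tag{6.3}$$
The sum is over those $P\subset\Delta$ for which the cone $K_P\subset E$ has dimension $d$.

**Claim.** There is a positive integer $C$, depending only on these data, with the following property. Suppose that $r\ge1$ and
$$\omega=\sum_{b\in\Lambda,\ a\in B_1,\ \|a\|,\|b\|\le r}\tau_{a,b}\otimes\Psi_bX_a\ \in\ \mathcal Z(s),\tag{6.4}$$
where not all $\tau_{a,b}\in\mathcal T$ vanish. Then $\tau\otimes hv\in\mathcal Z(s-Cr)$ for some nonzero $\tau\in\mathcal T$.

We prove the claim in three steps, using (6.2) throughout. The constants implied in $O(r)$ do not depend on $M$, $N$, $\mathcal T$ or $s$.

*Step 1: isolating $b$.* Fix $b$ with $\omega_0=\sum_a\tau_{a,b}\otimes X_a\neq0$. Let $c_1,\dots,c_d$ be a basis of $B_1$. Conjugation by $X_{c_i}$ multiplies the terms of (6.4) with index $b'$ by $q^{(b',c_i)}$. For each $i$ there are $O(r)$ such eigenvalues, and together they determine $b'$.

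A product of $d$ Lagrange polynomials in these conjugations therefore sends $\omega$ to $\Psi_b\omega_0$. It is a combination of conjugations by $X_c$ with $\|c\|=O(r)$. After multiplication by $\bar\Psi_b$ we obtain
$$\omega_1=f_b\,\omega_0\ \in\ \mathcal Z(s-O(r))\cap(\mathcal T\otimes\mathcal A_{\le O(r)}).$$
By (3.2), $\omega_1$ is nonzero modulo $\mathfrak p$.

*Step 2: isolating a monomial.* Write $\omega_1=\sum_{a\in B_1}\eta_aX_a$ with $\eta_a\in\mathcal T\otimes\mathbb C[B_0]$. Only exponents with $\|a\|=O(r)$ occur. Fix $a$ such that the value $\tau\in\mathcal T$ of $\eta_a$ on $L$ is nonzero.

For each $P$ in (6.3) fix linearly independent $u_1,\dots,u_d\in\Lambda\cap K_P$. The automorphism $u_i^{-1}$ multiplies $\eta_{a'}X_{a'}$ by $q^{(u_i,a')}$. By Lagrange interpolation again, $\eta_aX_a$ is a linear combination of the elements $c^{-1}(\omega_1)$, where
$$c=\sum k_iu_i\in\Lambda\cap K_P,\qquad 0\le k_i\le O(r).$$

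By (1.2), we have $f_c\,c^{-1}(\omega_1)=\bar\Psi_c\,\omega_1\Psi_c\in\mathcal Z(s-O(r))$. Every root with $(\alpha,c)>0$ belongs to $P$. So (4.3) shows that $f_c$ is a subproduct of $F_P^{(r')}$, for one number $r'=O(r)$ serving all $P$ and $c$. Multiply by the complementary factors and by $X_{-a}$, and take the linear combination. This gives
$$F_P^{(r')}\eta_a\in\mathcal Z(s-O(r))\qquad\text{for all }P\text{ in (6.3)}.$$

*Step 3: removing the products.* Take the coefficients $g_P$ from (6.3) for $r'$. Then
$$\sum_Pg_PF_P^{(r')}v\,\eta_a\ \in\ \mathcal Z(s-O(r)).$$
This element differs from $\tau\otimes hv$ by an element of $\mathcal T\otimes\mathfrak pv\subset\mathcal T\otimes I$, which vanishes on all of $V$. The claim follows.

**Counting.** For large $r$, the number of pairs $(a,b)$ in (6.4) is at least $c_0r^{2d}$, where $c_0>0$ depends only on $\Lambda$ and $B_1$. Put $\kappa=(C+1)^{2d}/c_0$, and suppose that $\dim\mathcal T>\kappa\,e(M)e(N)$.

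By (6.1), for all large $r$ the space of arrays $(\tau_{a,b})$ has larger dimension than $V_{(C+1)r}$. So (6.4) has a nonzero solution with $s=(C+1)r$. By the claim, the space
$$\mathcal T_r=\{\tau\in\mathcal T:\ \tau(hv\,V_r)=0\}$$
is nonzero. These spaces decrease with $r$ and $\mathcal T$ is finite-dimensional. Hence some $\tau\neq0$ vanishes on $hvV$.

The identity $\tau(x\,hv\,x'y)=\tau(hv\,x'yx)$ shows that $\tau$ vanishes on $JV$, where $J=\mathcal H\,hv\,\mathcal H$. But $hv\notin I$ by (3.3), since $h\notin\mathfrak p$. As $N$ is simple, $JN=N$ and so $JV=V$. Thus $\tau=0$, a contradiction. ∎

We return to the objects of [C3]. The *functional representation* $\mathcal F_\xi$ in functions on $W^b$ is defined when $X_{\tilde\alpha}(\xi)\ne1$ for all $\tilde\alpha$. It is the $\diamond$-dual of the module $\Delta_\xi$ spanned by the delta-functions. By (3.4), $\Delta_\xi$ is generated by one delta-function from each clan. So it is holonomic by Proposition 5.2 b).

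**Corollary 6.2.** *Let $N,N'$ be holonomic left modules. The following spaces are finite-dimensional:*

*a) the functionals $\omega$ on $N$ with $\omega(T_jy)=t_j^{1/2}\omega(y)$ and $\omega(\pi y)=\omega(y)$ for all $j$ and $\pi\in\Pi$;*

*b) $\operatorname{Hom}_{\mathcal H}(N,\mathcal F_\xi)$;*

*c) the bilinear pairings on $N'\times N$ with $\langle\sigma(x)y',y\rangle=\langle y',xy\rangle$, for any given anti-automorphism $\sigma$;*

*d) the functionals $\tau$ on $\mathcal H$ with $\tau(xy)=\tau(y\,\sigma(x))$, for any given automorphism $\sigma$.*

*Proof.* The first three spaces are dual to $M\otimes_{\mathcal H}N$ for a holonomic right module $M$.

In a), $M=\mathbb C\otimes_{\mathcal H_Y}\mathcal H$, which is free of rank one over $\mathcal A$. In b), $M$ is $\Delta_\xi$ twisted by $\diamond$. In c), it is $N'$ twisted by $\sigma$.

The space in d) is dual to the tensor product of the bimodule $\mathcal H$ and a twist of it over $\mathcal H\otimes\mathcal H^{op}$. Both factors are holonomic by Corollary 5.4, so the Main Theorem for $R\sqcup R$ applies. ∎
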